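\documentclass[aps,physrev,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A sum rule for $B\to K^{(*)}\nu\bar\nu$ decays and $B_s$ mixing with leptoquarks of arbitrary flavor structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Belle II rate for $B^+\to K^+\nu\bar\nu$ exceeds the Standard Model prediction, while no excess is established in $B\to K^*\nu\bar\nu$. We determine which values of the two signal strengths $R_K$ and $R_{K^*}$ one scalar leptoquark with arbitrary complex couplings can produce. Only $\tilde R_2$ separates them, and it obeys the sum rule $M|R_K-R_{K^*}|=(12.7\pm0.5)~\mathrm{TeV}\times\re\sqrt h$, where $M$ is its mass and $h$ is the relative correction to the $B_s$ mixing amplitude. The coefficient includes next-to-leading-order QCD corrections and contains no leptoquark coupling, CKM element or bag parameter. Mixing data then give $M|R_K-R_{K^*}|\le3.2$~TeV, or $6.4$~TeV with a conservative treatment of $V_{cb}$. Neither lepton flavor violation nor $CP$ phases can evade this bound, and it is attained. We extend the sum rule to a gauge leptoquark $V_2$ and obtain the optimal bound for any number of $\tilde R_2$ doublets with real, flavor-conserving couplings. Explicit examples show that no such bound holds for two unrestricted leptoquarks.
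\end{abstract}

\maketitle

\section{Introduction}
Flavor-changing neutral current decays with neutrinos in the final state are among the cleanest tests of the Standard Model (SM). Belle II finds~\cite{BelleII}
\begin{equation}
\mathcal B(B^+\to K^+\nu\bar\nu)=(2.3\pm0.7)\times10^{-5},
\end{equation}
which is $4.6\pm1.3$ times the short-distance SM rate. In contrast, the Belle limit~\cite{Belle}
\begin{equation}\label{eq:belle}
\mathcal B(B^0\to K^{*0}\nu\bar\nu)<1.8\times10^{-5}\quad(90\%~\mathrm{C.L.})
\end{equation}
is only twice the SM rate. If the excess persists at its present size, new physics must enhance the two modes by different factors.

Leptoquarks (LQs) contribute to both modes at tree level~\cite{Buras,Dorsner}. Zhang, Sun, Xing and Zhu~\cite{Zhang} computed the $B\to K$ form factors in perturbative QCD and examined five LQs with real, lepton-universal coefficients. They obtained upper mass limits from perturbativity, for instance $26$~TeV for $\tilde R_2$. After adding $B_s\to\mu^+\mu^-$ and $B_s$ mixing they concluded that a single LQ fails.

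That exclusion depends on universality. Couplings to $\tau$ leptons, or couplings that violate lepton flavor, avoid the muonic constraints~\cite{Bause,Allwicher}. Scanning over flavor structures, He, Ma and Valencia~\cite{He} found that only $\tilde R_2$ and $V_2$ remain viable, with a large flavor-diagonal coefficient. Marzocca \textit{et al.}~\cite{Marzocca} fitted single LQs coupled only to the $\tau$ doublet, including meson mixing. Models with several $\tau$-philic LQs were studied in Refs.~\cite{CIK,Lee}, and a sum rule among the $b\to s\nu\bar\nu$ rates themselves was derived in Ref.~\cite{KMS}.

It is well known that $B_s$ mixing bounds the LQ mass from above once a flavor pattern is fixed~\cite{DKL,Aloni}. For general couplings this argument fails, because the box diagram can vanish while the decay rate is large. Our main observation is that the bound is restored by using the \emph{difference} of the $K$ and $K^*$ signal strengths. This difference and the box diagram depend on the same single flavor invariant. Eliminating it gives a sum rule between observables, together with necessary and sufficient conditions on a single scalar LQ. The rate formulas, the single-LQ boxes and their QCD corrections are known. To our knowledge, the sum rule, the characterization of the allowed region and the extensions in Secs.~\ref{sec:V2} and~\ref{sec:N} are new.

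Section~\ref{sec:obs} defines the observables. Section~\ref{sec:th} derives the sum rule, and Sec.~\ref{sec:num} compares it with data. Section~\ref{sec:more} treats vector LQs and sectors with several scalars. We summarize in Sec.~\ref{sec:sum}. The QCD factors are collected in the Appendix.

\section{Decay Rates and Mixing Amplitude}\label{sec:obs}
We assume baryon and lepton number conservation and no light right-handed neutrinos. With $J^\mu_{L,R}=\bar s\gamma^\mu P_{L,R}b$ and $\lambda_t=V_{tb}V_{ts}^*$, the effective Hamiltonian is
\begin{equation}\label{eq:H}
\mathcal H=\mathcal N\lambda_t\left[(1+c_L)J_L^\mu+c_RJ_R^\mu\right]_{\alpha\beta}\bar\nu_\alpha\gamma_\mu P_L\nu_\beta .
\end{equation}
Here $c_{L,R}$ are complex $3\times3$ matrices in lepton flavor, and
\begin{equation}
\mathcal N=\frac{4G_F}{\sqrt2}\frac{\alpha_{em}}{2\pi}|C^{LL}_{\rm SM}|=0.259~\mathrm{TeV}^{-2}
\end{equation}
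for $C^{LL}_{\rm SM}=-6.32(7)$ and $1/\alpha_{em}=127.95$.

Let $R_K$ and $R_{K^*}$ be the short-distance rates divided by their SM values. They are given by~\cite{Buras,Bause}
\begin{gather}
R_K=x_+,\qquad R_{K^*}=(1-\kappa)x_++\kappa x_-,\notag\\
x_\pm=\tfrac13\|1+c_L\pm c_R\|^2,\label{eq:rates}
\end{gather}
where $\|c\|^2=\tr c^\dagger c$. The weights of $x_+$ and $x_-$ in the $K^*$ rate are in the ratio $2.00(29):8.88(1.08)$~\cite{Bause}. Treating these errors as independent gives
\begin{equation}
\kappa=0.82\pm0.03.
\end{equation}
From Eq.~(\ref{eq:rates}),
\begin{equation}\label{eq:Delta}
\Delta\equiv R_K-R_{K^*}=\frac{4\kappa}{3}\re\tr\left[(1+c_L)^\dagger c_R\right].
\end{equation}

The SM Hamiltonian for $B_s$ mixing is
\begin{equation}\label{eq:SMmix}
\mathcal H^{\Delta B=2}_{\rm SM}=\frac{G_F^2m_W^2}{4\pi^2}\lambda_t^2S_0(x_t)\,J_L\cdot J_L ,
\end{equation}
with $S_0(x_t)=2.31$ and a QCD factor $\eta_B=0.551$~\cite{BBL}. We define $h$ by
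\begin{equation}
M_{12}/M_{12}^{\rm SM}=1+h=\rho\,e^{i\varphi}.
\end{equation}
Both parts are measurable: $\rho=\Delta m_s/\Delta m_s^{\rm SM}$, and $\varphi$ is the shift of the mixing phase $\phi_s$.

\section{Theoretical Calculations}\label{sec:th}
We work at leading order in the LQ couplings and in $v^2/M^2$, and neglect electroweak corrections to the LQ amplitudes.

\subsection{Tree-level matching}
Five LQs generate Eq.~(\ref{eq:H}) at tree level~\cite{Dorsner}. With $y$ an arbitrary complex matrix, their interactions are
\begin{align}
S_1:&\quad y_{i\alpha}\,\bar Q^C_i\epsilon L_\alpha S_1,\notag\\
S_3:&\quad y_{i\alpha}\,\bar Q^C_i\epsilon\,\tau^kL_\alpha S_3^k,\notag\\
\tilde R_2:&\quad -y_{i\alpha}\,\bar d_{Ri}\tilde R_2\epsilon L_\alpha,\notag\\
V_2:&\quad y_{i\alpha}\,\bar d^{\,C}_{Ri}\gamma^\mu V_{2\mu}\epsilon L_\alpha,\notag\\
U_3:&\quad y_{i\alpha}\,\bar Q_i\gamma^\mu\tau^kL_\alpha U^k_{3\mu}.
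\end{align}
Each generates one matrix $c$, equal to either $c_L$ or $c_R$, as listed in Table~\ref{tab:c}.

\begin{table}[htbp]
\caption{\label{tab:c}Tree-level coefficients. The last column gives the matrix that replaces $c$ in $b\to s\ell^+\ell^-$ with left-handed leptons.}
\begin{ruledtabular}
\begin{tabular}{lccc}
LQ&Current&$\mathcal N\lambda_tM^2c_{\alpha\beta}$&Charged leptons\\ \hline
$S_1$&$J_L$&$-y^*_{s\alpha}y_{b\beta}/2$&$0$\\
$S_3$&$J_L$&$-y^*_{s\alpha}y_{b\beta}/2$&$2c$\\
$\tilde R_2$&$J_R$&$y^*_{b\alpha}y_{s\beta}/2$&$c$\\
$V_2$&$J_R$&$-y^*_{s\alpha}y_{b\beta}$&$c$\\
$U_3$&$J_L$&$2y^*_{b\alpha}y_{s\beta}$&$c/2$
\end{tabular}
\end{ruledtabular}
\end{table}

In every case $c=ab^\dagger$ for two vectors $a$ and $b$, and every such matrix can occur. Defining $T=\tr c=b^\dagger a$, we have
\begin{equation}\label{eq:rank}
\tr c^2=T^2,\qquad \|c\|^2=|a|^2|b|^2\ge|T|^2 .
\end{equation}
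A universal matrix $c\propto1$ has rank three. The universal scenario of Ref.~\cite{Zhang} therefore corresponds to three copies of an LQ, a case we return to in Sec.~\ref{sec:N}.

\subsection{Box diagrams}
We compute the mixing amplitude for an arbitrary collection of $S_1$, $S_3$ and $\tilde R_2$ fields with masses $M_a$. For dimension-six matching the external quark fields can be taken constant. An exchanged LQ then carries the lepton momentum $\pm p$. Integrating out the LQs and applying the tree-level Fierz identity gives, for $\psi=\nu,\ell$,
\begin{align}
\mathcal L&=\bar\psi\gamma_\mu\left[p^\mu-A^\mu_\psi(-p^2)\right]P_L\psi,\notag\\
A^\mu_\psi(z)&=\mathcal N\lambda_t\left[f_L^\psi(z)J_L^\mu+f_R^\psi(z)J_R^\mu\right],\notag\\
f^\psi_{L,R}(z)&=\sum_a c^{\psi,a}_{L,R}\frac{M_a^2}{z+M_a^2}.\label{eq:f}
\end{align}
We have kept only the $b\to s$ terms, and $c^{\psi,a}_{L,R}$ is the matrix of Table~\ref{tab:c} for the $a$th LQ.

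The second-order term of the lepton determinant is
\begin{equation}
i\mathcal L^{\Delta B=2}=-\frac12\sum_\psi\int\frac{d^4p}{(2\pi)^4}
\frac{\mathrm{Tr}\left[(\gamma\cdot p\;\gamma\cdot A_\psi)^2P_L\right]}{p^4}.
\end{equation}
The Dirac trace is $4(p\cdot A)^2-2p^2A^2$, which averages over directions to $-p^2A^2$. After Wick rotation, $d^4p/(2\pi)^4\to iz\,dz/(16\pi^2)$ with $z=-p^2$, so that
\begin{equation}\label{eq:box}
\mathcal H^{\Delta B=2}=\frac1{32\pi^2}\sum_\psi\int_0^\infty dz\,\tr\left[A_\psi(z)\cdot A_\psi(z)\right].
\end{equation}

By parity, $J_L\cdot J_L$ and $J_R\cdot J_R$ have the same matrix element and the same QCD evolution. Dividing by Eq.~(\ref{eq:SMmix}) gives
\begin{equation}\label{eq:master}
h=\frac1{2\Lambda^2}\sum_\psi\int_0^\infty\!dz\,\tr\left[(f_L^\psi)^2+(f_R^\psi)^2-2\zeta f_L^\psi f_R^\psi\right],
\end{equation}
where $\zeta=-\langle J_L\cdot J_R\rangle/\langle J_L\cdot J_L\rangle$ at the LQ scale and
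\begin{equation}\label{eq:Lambda}
\Lambda=\frac{2G_Fm_W}{\mathcal N}\sqrt{\frac{\eta_BS_0(x_t)}{\eta_{\rm LQ}}}.
\end{equation}
The factor $\lambda_t$ has canceled. The QCD factor $\eta_{\rm LQ}$ is given in the Appendix at next-to-leading order (NLO) for a single scalar. For several scalars we use Eq.~(\ref{eq:master}) at leading order.

For one scalar the $\zeta$ term is absent. Using Eq.~(\ref{eq:rank}) and $\int_0^\infty dz\,M^4/(z+M^2)^2=M^2$, we find
\begin{equation}\label{eq:hsingle}
h=w\left(\frac{MT}{\Lambda}\right)^2,
\end{equation}
with $w=\frac12,\ 1,\ \frac52$ for $S_1$, $\tilde R_2$, $S_3$. The normalization and the ratio $1:2:5$ agree with the diagrammatic calculation of Ref.~\cite{CEV}. QCD does not distinguish lepton flavors, so its corrections change only $\Lambda$.

\subsection{Sum rule and allowed region}
For $S_1$, $S_3$ and $U_3$ we have $c_R=0$, and Eq.~(\ref{eq:Delta}) gives the known relation $R_K=R_{K^*}$~\cite{Buras,He}. For $\tilde R_2$ we obtain our main result.

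\emph{A single $\tilde R_2$ of mass $M$ can produce the values $(R_K,R_{K^*},h)$ if and only if there is a complex number $T$ such that}
\begin{subequations}\label{eq:main}
\begin{align}
h&=(MT/\Lambda)^2,\label{eq:a}\\
R_K-R_{K^*}&=\tfrac43\kappa\re T,\label{eq:b}\\
3R_K&\ge2+|1+T|^2.\label{eq:c}
\end{align}
\end{subequations}

To prove necessity, take $T=\tr c$. Equations~(\ref{eq:a}) and~(\ref{eq:b}) are Eqs.~(\ref{eq:hsingle}) and~(\ref{eq:Delta}). Equation~(\ref{eq:rates}) gives
\begin{equation}\label{eq:RK}
3R_K=2+|1+T|^2+\left(\|c\|^2-|T|^2\right),
\end{equation}
and the last bracket is nonnegative by Eq.~(\ref{eq:rank}).

To prove sufficiency, keep only $y_{b\tau}$, $y_{s\tau}$ and $y_{s\mu}$, and choose them so that
\begin{equation}\label{eq:texture}
c_{\tau\tau}=T,\qquad c_{\tau\mu}=\sqrt{3R_K-2-|1+T|^2}.
\end{equation}
The square root is real by Eq.~(\ref{eq:c}). This matrix reproduces $R_K$ by Eq.~(\ref{eq:RK}), and it reproduces $R_{K^*}$ and $h$ because its trace is $T$. This completes the proof. The texture gives no tree-level $b\to s\mu\mu$, $see$ or $se\mu$ amplitude, so the $B_s\to\mu^+\mu^-$ argument of Ref.~\cite{Zhang} removes no point of the region.

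Since $2(\re T)^2=|T^2|+\re T^2$, we can eliminate $T$ from Eqs.~(\ref{eq:a}) and~(\ref{eq:b}):
\begin{equation}\label{eq:sumrule}
\boxed{M^2(R_K-R_{K^*})^2=\frac89\,\kappa^2\Lambda^2\left(|h|+\re h\right)}
\end{equation}
Equivalently, $M|\Delta|=\frac43\kappa\Lambda\re\sqrt h$, with the principal square root. A measurement of $\Delta\ne0$ and of $h$ thus determines $M$ without any knowledge of the couplings.

Equation~(\ref{eq:sumrule}) accounts for both ways of weakening the mixing constraint. Orthogonal flavor vectors $y_s$ and $y_b$ give $h=0$ for any value of $R_K\ge1$. An imaginary $T$ gives $h<0$, as mildly preferred by $\Delta m_s$. In both cases $\Delta=0$, so the $K^*$ mode is enhanced as much as the $K$ mode.

The sum rule holds in any $q^2$ bin with the corresponding $\kappa$. For a longitudinally polarized $K^*$ only the axial current contributes. Then $\kappa=1$, and the coefficient contains no hadronic input.

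\section{Numerical Results}\label{sec:num}
With $\eta_{\rm LQ}=0.491$ at $M=2$~TeV and $m_W=80.37$~GeV, Eq.~(\ref{eq:Lambda}) gives
\begin{equation}
\Lambda=11.6~\mathrm{TeV},\qquad\tfrac43\kappa\Lambda=(12.7\pm0.5)~\mathrm{TeV}.
\end{equation}
The error is parametric and is dominated by $\kappa$. Varying $M$ between $1$ and $5$~TeV changes $\Lambda$ by about $\pm1\%$.

\subsection{Mass bound}
The values $\Delta m_s=17.765(6)~\mathrm{ps}^{-1}$~\cite{PDG} and $\Delta m_s^{\rm SM}=18.23(63)~\mathrm{ps}^{-1}$~\cite{Albrecht}, also used in Ref.~\cite{Zhang}, imply $0.90\le\rho\le1.05$ at $2\sigma$. We call this input A. Allowing for the smaller, exclusive value of $|V_{cb}|$ relaxes the upper limit to $\rho\le1.25$~\cite{Chromo}, which we call input B. In both cases we take $|\varphi|\le0.05$. This covers the $2\sigma$ range of $\phi_s=-0.031(18)$ relative to its SM value $-0.037$~\cite{LHCb}.

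The function $|h|+\re h$ is nondecreasing in $\re h$ and in $|\im h|$. Inserting $\re h\le\rho_{\max}-1$ and $|\im h|\le0.05\rho_{\max}$ gives $\re\sqrt h\le0.248$ for A and $0.504$ for B. Every single scalar LQ therefore satisfies
\begin{equation}\label{eq:bound}
M\,|R_K-R_{K^*}|\le\begin{cases}3.2~\mathrm{TeV}&(\mathrm A),\\6.4~\mathrm{TeV}&(\mathrm B).\end{cases}
\end{equation}
The texture~(\ref{eq:texture}), with $h$ at the corner $\rho=\rho_{\max}$, $\varphi=0.05$, attains these values to within $3\%$.

The Hamiltonian~(\ref{eq:H}) leaves the shape of the $B\to K$ spectrum unchanged, so $R_K=4.6\pm1.3$ applies directly. For the $K^*$ mode we rescale the prediction $8.24\times10^{-6}$ of Ref.~\cite{Bause} from $|\lambda_t|=0.0398$ to the value $0.0419$ of Ref.~\cite{Zhang}. Equation~(\ref{eq:belle}) then gives $R_{K^*}<2.0$. Combining the charged and neutral modes gives the weaker limit $R_{K^*}<2.7$~\cite{Belle,CIK}. The resulting mass bounds are shown in Table~\ref{tab:M}.

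\begin{table}[htbp]
\caption{\label{tab:M}Upper bounds on the $\tilde R_2$ mass in TeV, valid for all complex coupling matrices.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$R_K\ge$&$R_{K^*}\le$&$\Delta\ge$&Input A&Input B\\ \hline
4.6&2.0&2.6&1.2&2.5\\
3.3&2.0&1.3&2.5&4.9\\
3.3&2.7&0.6&5.3&11
\end{tabular}
\end{ruledtabular}
\end{table}

The second row uses the $1\sigma$ criterion of Ref.~\cite{Zhang}. With input A it gives $M\le2.5$~TeV, a factor of ten below the perturbativity limit found there and with no flavor assumption. The central Belle II value pushes $M$ down to the direct-search limit of about $1.3$~TeV~\cite{Marzocca}.

The window in the second row is populated. For example, $M=2$~TeV, $c_{\tau\tau}=1.19$ and $c_{\tau\mu}=1.76$ give $R_K=3.3$, $R_{K^*}=2.0$ and $h=0.042$, with $|y_s||y_b|\approx0.2$. An analysis restricted to real $\tau$ couplings misses this point. There $R_K\ge3.3$ requires $|T|\ge1.81$, and hence $M\lesssim1.4$~TeV for input A.

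The entries of Table~\ref{tab:M} follow from the stated intervals and are not confidence limits. They use the central SM $K^*$ rate, whose uncertainty is $12\%$, and Belle limits that assume SM kinematics. Moreover, the average with older searches, $R_K=2.75\pm0.86$~\cite{BelleII,CIK}, is compatible with $\Delta=0$.

\subsection{Lepton flavor violation}
A constraint remains even if no $K^*$ information is used. Suppose the $ee$, $\mu\mu$ and $e\mu$ entries of $c$ are negligible, as the data on light leptons require. Then $T=c_{\tau\tau}$, and Eqs.~(\ref{eq:RK}) and~(\ref{eq:a}) give
\begin{align}
L&\equiv\sum_{\ell=e,\mu}\left(|c_{\tau\ell}|^2+|c_{\ell\tau}|^2\right)\notag\\
&\ge3(R_K-1)-\frac{2\Lambda}{M}\re\sqrt h-\frac{\Lambda^2}{M^2}|h|.
\end{align}
For $C_9'=-C_{10}'$ one has $\mathcal B(B\to K\tau\ell)\approx2.0\times10^{-8}|C_9'|^2$ per charge assignment~\cite{CHM}. Here $|C_9'|=6.32|c_{\alpha\beta}|$, so the four $\tau\ell$ modes sum to about $8\times10^{-7}L$. With input A, $R_K=2.75$ and $M\ge10$~TeV, we find $L\ge4.5$ and a summed branching ratio above about $3.5\times10^{-6}$. An $\tilde R_2$ responsible for the excess is thus either light or accompanied by $B\to K\tau\ell$ at this level.

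\section{Effects of Other Leptoquarks}\label{sec:more}

\subsection{The vector doublet $V_2$}\label{sec:V2}
The only other LQ with $\Delta\ne0$ is $V_2$. Its box diagram diverges unless the theory is completed, so the result here is conditional. We assume the Glashow-Iliopoulos-Maiani mechanism used for the singlet vector LQ in Ref.~\cite{DiLuzio}. That is, $V_2$ is a gauge boson coupled to the light lepton doublets and to heavy doublets of common mass $m_L$, with
\begin{equation}\label{eq:GIM}
\sum_{\rm light}y^*_{s\alpha}y_{b\alpha}+\sum_{\rm heavy}y^*_{sA}y_{bA}=0.
\end{equation}
We also assume that these boxes are the only new contribution to $M_{12}$.

Each isospin component gives the SM $W$ box with different couplings and a crossed color structure, which is removed by a Fierz transformation. By Table~\ref{tab:c}, the first sum in Eq.~(\ref{eq:GIM}) is $-\mathcal N\lambda_tM^2T$. Hence
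\begin{equation}
\mathcal H^{\Delta B=2}=2\,\frac{(\mathcal N\lambda_tM^2T)^2}{32\pi^2M^2}\,S_0\!\left(\frac{m_L^2}{M^2}\right)J_R\cdot J_R .
\end{equation}
This is the $\tilde R_2$ result with $M^2$ replaced by
\begin{equation}
M_{\rm eff}^2=M^2S_0(m_L^2/M^2).
\end{equation}
At leading order in QCD, the sum rule~(\ref{eq:sumrule}) therefore holds for $V_2$ with $M\to M_{\rm eff}$.

The Inami-Lim function can be written as
\begin{equation}
S_0(x)=\int_0^\infty\frac{x^2\,dz}{(z+x)^2}\left[1-\frac34\frac{z^2}{(1+z)^2}\right].
\end{equation}
The bracket lies between $1/4$ and $1$, so $m_L/2\le M_{\rm eff}\le m_L$. With input A we obtain $m_L|\Delta|\lesssim6.4$~TeV for any $V_2$ mass.

Reference~\cite{Zhang} drops the vector box because $S_0(0,0)=0$. That step presupposes Eq.~(\ref{eq:GIM}) with light leptons alone, which forces $T=0$ and hence $R_K=R_{K^*}$.

\subsection{Any number of $\tilde R_2$ doublets}\label{sec:N}
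Consider doublets with masses $M_a\ge M$. Let each couple to one lepton flavor with a real coefficient $c_a$ of either sign, and let $N_\alpha$ of them couple to flavor $\alpha$. We show that
\begin{equation}\label{eq:N}
M|\Delta|\le\tfrac43\kappa\Lambda\sqrt{h\,(N_e^2+N_\mu^2+N_\tau^2)},
\end{equation}
and that the constant is optimal.

The matrix $f_R$ is diagonal with real entries $f_\alpha(z)$. Equations~(\ref{eq:Delta}) and~(\ref{eq:master}) become
\begin{equation}
\Delta=\frac{4\kappa}3\sum_\alpha f_\alpha(0),\quad h=\frac1{\Lambda^2}\sum_\alpha\int_0^\infty\! f_\alpha^2\,dz.
\end{equation}
Set $u=z/(z+M^2)$ and $\theta_a=1-M^2/M_a^2\in[0,1)$. Then
\begin{equation}
f_\alpha=(1-u)\sum_a\frac{c_a}{1-\theta_au}=\frac{(1-u)P(u)}{\prod_a(1-\theta_au)},
\end{equation}
where $a$ runs over the doublets of flavor $\alpha$. The real polynomial $P$ has degree less than $N_\alpha$, and $P(0)=f_\alpha(0)$. Since $dz=M^2du/(1-u)^2$ and $0<1-\theta_au\le1$,
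\begin{equation}\label{eq:step1}
\int_0^\infty f_\alpha^2\,dz\ge M^2\int_0^1P^2\,du.
\end{equation}

Now expand $P$ in the orthonormal Legendre polynomials $p_k$ on $[0,1]$, for which $p_k(0)^2=2k+1$. The Cauchy-Schwarz inequality and $\sum_{k<N}(2k+1)=N^2$ give the classical estimate
\begin{equation}\label{eq:step2}
P(0)^2\le N_\alpha^2\int_0^1P^2\,du .
\end{equation}
Thus $M|f_\alpha(0)|\le N_\alpha(\int f_\alpha^2dz)^{1/2}$. Summing over $\alpha$ and applying Cauchy-Schwarz once more proves Eq.~(\ref{eq:N}).

For distinct $\theta_a$ the functions $1/(1-\theta_au)$ are linearly independent, so every $P$ of the allowed degree occurs. Choose $P\propto\sum_{k<N_\alpha}p_k(0)p_k(u)$ with the same constant for all flavors. Both Cauchy-Schwarz steps are then equalities, and Eq.~(\ref{eq:step1}) becomes one as $\theta_a\to0$. This proves optimality. For $N_\alpha>1$ the limit requires large couplings that nearly cancel.

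Cancellations among $N$ such doublets can therefore raise the bound on the lightest mass by at most a factor $N$. The universal scenario has $N_\alpha=1$ and gains a factor $\sqrt3$.

\subsection{The pair $S_1+\tilde R_2$}
No bound of this kind holds for two unrestricted scalars. We give two counterexamples.

First, let the only nonzero entries be $(c_L)_{\tau\mu}=(c_R)_{\tau\mu}=\epsilon$. Every trace in Eq.~(\ref{eq:master}) vanishes, so $h=0$ for arbitrary masses. Equation~(\ref{eq:rates}) gives
\begin{equation}
R_K=1+\tfrac43|\epsilon|^2,\qquad \Delta=\kappa(R_K-1).
\end{equation}
For $\epsilon=1.64$ we find $R_K=4.6$ and $R_{K^*}\approx1.65$.

Second, take equal masses and real $\tau\tau$ entries only. Then
\begin{equation}
h=\frac{M^2}{2\Lambda^2}\left(c_L^2+2c_R^2-2\zeta c_Lc_R\right).
\end{equation}
The last term comes from the box containing one LQ of each type, which is familiar from $R$-parity violation~\cite{RPV}. By Eq.~(\ref{eq:box}) it has the same operator structure as $Z'$ exchange, for which $2\zeta\approx9.7$~\cite{AS,Kohda} and a similar cancellation is known~\cite{CHM}. We find $h=0$ at $c_L/c_R=\zeta-\sqrt{\zeta^2-2}\approx0.21$. The point $(c_L,c_R)\approx(0.42,2.01)$ gives $R_K=4.6$ and $R_{K^*}\approx1.5$.

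\section{Summary}\label{sec:sum}
We have found necessary and sufficient conditions, Eq.~(\ref{eq:main}), for a single $\tilde R_2$ with arbitrary couplings to produce given $B\to K^{(*)}\nu\bar\nu$ rates and a given $B_s$ mixing amplitude. They imply the sum rule~(\ref{eq:sumrule}) and the bound~(\ref{eq:bound}), which holds for every single scalar LQ. The exclusion obtained under lepton universality is thereby replaced by a statement valid for all flavor structures. For $R_K\ge3.3$ and $R_{K^*}\le2.0$, the only possible single scalar is an $\tilde R_2$ lighter than $2.5$~TeV, or $4.9$~TeV with the conservative mixing input.

Under the assumptions of Sec.~\ref{sec:V2}, the same sum rule bounds the mass of the heavy leptons that accompany $V_2$. Equation~(\ref{eq:N}) is the optimal extension to many doublets with real, flavor-conserving couplings.

We have not recomputed the form factors. Our examples establish sharpness for the observables considered and have not been subjected to a global fit. A measurement of $B\to K^*\nu\bar\nu$ would fix $\Delta$ and, if it is nonzero, turn Eq.~(\ref{eq:bound}) into a definite target for direct searches.

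\appendix
\section{QCD Factors}
Let $M$ be the pole mass of the scalar, $\bar M$ its $\overline{\rm MS}$ mass, and $l=\ln(\mu^2/M^2)$. The couplings are $\overline{\rm MS}$ couplings at the scale $\mu$. We use three published results.

The semileptonic coefficient, written in terms of $M$, is multiplied by [Ref.~\cite{ACG}, Eq.~(28)]
\begin{equation}
K_V=1+\frac{\alpha_s}{\pi}\left(l+\frac{17}6\right).
\end{equation}
The on-shell self-energy [Ref.~\cite{ACG}, Eq.~(9)] gives
\begin{equation}
K_M=\frac{M^2}{\bar M^2}=1+\frac{\alpha_s}{\pi}\left(l+\frac73\right).
\end{equation}
The box coefficient, written in terms of $\bar M$ in the NDR scheme, is multiplied by [Ref.~\cite{CEV}, Eq.~(41)]
\begin{equation}
K_\Box=1+\frac{\alpha_s}{\pi}\left(\frac32l+\frac{34\pi^2-273}{36}\right).
\end{equation}
When the box is expressed through the corrected $T$ and the pole mass, the net factor is
\begin{equation}
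K(\mu)=\frac{K_\Box K_M}{K_V^2}=1+\frac{\alpha_s}{\pi}\left(\frac l2+\frac{34\pi^2-393}{36}\right).
\end{equation}
As a check, $d\ln K/d\ln\mu=\alpha_s/\pi$, which is the anomalous dimension of $J_R\cdot J_R$.

The standard NLO evolution~\cite{BBL} from $\mu=M$, in the normalization that defines $\eta_B$, gives
\begin{align}
\eta_{\rm LQ}={}&\alpha_s(m_t)^{6/23}\left[\frac{\alpha_s(M)}{\alpha_s(m_t)}\right]^{2/7}K(M)\notag\\
&\times\left[1+\frac{\alpha_s(m_t)(J_6-J_5)-\alpha_s(M)J_6}{4\pi}\right],
\end{align}
with $J_5=1.627$ and $J_6=1.371$. For $\alpha_s(m_t)=0.1085$ and $\alpha_s(2~\mathrm{TeV})=0.0827$, the four factors are $0.560$, $0.925$, $0.958$ and $0.989$. Their product is $\eta_{\rm LQ}=0.491$.

\end{document}
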